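\documentclass[a4paper,11pt]{article}
\pdfoutput=1
\usepackage{jheppub}
\usepackage[T1]{fontenc}

\title{\boldmath Parametric Solution of the Small-Large Coexistence Curve for Equal-Spin Kerr-AdS Black Holes in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study the first-order phase transition of a $d$-dimensional Kerr-AdS black hole with $k$ equal nonzero angular momenta, without a slow-rotation approximation. For all $d\geq4$ and all $k$, the coexistence conditions reduce to one explicit equation between two ratios. For the singly spinning black hole it has degree ten in every dimension. We prove that a local sign test selects the solutions of lowest free energy, so that no triple point occurs. For $k=\lfloor d/2\rfloor-1$ we obtain the entire coexistence curve in terms of one parameter. It is given by the only positive root of a quartic when $d$ is odd, and by the only root of a quintic in an explicit interval when $d$ is even. For the singly spinning five-dimensional black hole, a quadratic equation suffices. These solutions are analytic along the whole curve. We also explain the demarcation point reported earlier for the charged black hole.}

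\keywords{Phase Transition, Parametric Solution, Rotating Black Hole}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Black holes in anti-de Sitter (AdS) space have phase diagrams much like those of ordinary substances. When the cosmological constant is read as a pressure, the mass becomes an enthalpy \cite{KRT}. A charged black hole then passes from a small (SBH) to a large (LBH) phase across a first-order line, which ends at a critical point of van der Waals (vdW) type \cite{CEJM,KM}. Angular momentum can play the role of the charge \cite{CCK}. From six dimensions on, rotation also produces reentrant transitions \cite{AKM}, and unequal spins can produce a triple point \cite{AKMS}. A review is given in Ref.~\cite{Rev}.

Exact coexistence curves are much rarer than numerical ones. Lekner \cite{Lek} parametrized the vdW curve by the entropy jump. For the four-dimensional charged black hole, Spallucci and Smailagic \cite{SS} found the curve in closed form, and Li, Li, Mi and Li \cite{LLML} expressed the two coexisting volumes through $\omega=(\Delta S/\pi Q^2)^2$. Taking the ratio of the two horizon radii as the parameter solves the static charged problem in all dimensions \cite{ZZMZ,WL,CF}. With rotation, Cui and Fan \cite{CF} treated four dimensions to leading order in $J^2$. Lee, Lee and Thakur \cite{LLT} recently solved the full four-dimensional Kerr-Newman-AdS problem, and proved that its critical point is unique. They used the fact that a common tangent to the enthalpy turns a certain quartic in the entropy into a perfect square. Exact results also exist for accelerating black holes \cite{RLi}.

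That quartic structure is special to four dimensions. For higher-dimensional rotating black holes, the treatments known to us use a slow-rotation expansion \cite{Rev} or numerical solution. In particular, the critical points for one spin and $5\leq d\leq9$ were found numerically in Ref.~\cite{WCL}, and so was the five-dimensional coexistence curve in Ref.~\cite{LLT5}. (Two equal spins in five dimensions are the subject of Ref.~\cite{Eq5}, and we claim no priority for that one case.)

In this paper we treat $k$ equal spins in $d$ dimensions exactly. For every $d$ and $k$ we reduce coexistence to a single explicit equation, and determine which of its solutions are phase transitions. For $k=\lfloor d/2\rfloor-1$ we give a complete one-parameter solution. The use of ratios is taken from Refs.~\cite{ZZMZ,WL,CF}, and our even-dimensional solution extends the double-zero argument of Ref.~\cite{LLT}.

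In section 2 we establish the shape of the equation of state and write down the coexistence equations. Section 3 contains their general reduction and the parametric solutions. In section 4 we examine the neighborhood of the critical point. Section 5 returns to the charged black hole and lists what remains open.

\section{Coexistence equations for the SBH/LBH phase transition}

Let $d\geq4$ and $1\leq k\leq(d-1)/2$. We take $k$ angular momenta equal to $J>0$ and the others zero, and abbreviate
\begin{equation}
K=k+1,\qquad n=2k+1,\qquad m=d-3-2k\geq-2,\qquad D=d-2=n+m .
\end{equation}
Let $\ell$ be the AdS radius, $r\ell$ the horizon radius, and $a\ell$ the common rotation parameter, with $0<a<1$. We replace $a$ by $y$, and define
\begin{equation}
y=\frac{r^2+a^2}{1-a^2},\qquad \eta=1+\xi=\frac{y}{r^2},\qquad u=y^kr^m .
\end{equation}
With $A$ the area of the unit $D$-sphere, we scale the thermodynamic quantities as
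\begin{equation}\label{scale}
P=\frac{D(D+1)}{16\pi\ell^2},\quad T=\frac{\tau}{2\pi\ell},\quad S=\frac{A\ell^D}{4}\sigma,\quad J=\frac{A\ell^D}{8\pi}j,\quad (M,G)=\frac{A\ell^{D-1}}{8\pi}(h,g),
\end{equation}
where $G=M-TS$. The expressions of Gibbons, Perry and Pope \cite{GPP} then become
\begin{align}
\sigma&=ur, & 2h&=u\left[2k(1+y)+(m+1)(1+r^2)\right],\label{sh}\\
2\tau&=(d-1)r+\frac mr+\frac{2kr}{y}, & j^2&=u^2(1+y)(y-r^2),\label{tj}
\end{align}
\begin{equation}\label{g}
2g=u\Big[n+2ky-nr^2-\frac{2kr^2}{y}\Big]=u\Big[1-r^2+2k(1+y)\frac{\xi}{\eta}\Big].
\end{equation}
The thermodynamic volume \cite{CGKP} is $V=A\ell^{d-1}r\sigma(1+k\xi/D)/(d-1)$.

A \emph{state} is a point with $r>0$, $y>r^2$ and $\tau>0$. At fixed $J$ we have $\ell=(8\pi J/Aj)^{1/D}$ and $P\propto j^{2/D}$, so an isobar is a curve of constant $j$. On it the first law reads $dh=\tau\,d\sigma$, or $dg=-\sigma\,d\tau$. We call two distinct states with equal $\tau$, $j$ and $g$ a \emph{Maxwell pair}. Such a pair describes a phase transition only if no other state has lower free energy, so we begin with the shape of the isobars.

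\paragraph{The isobars.}
Equation \eqref{tj} can be written as
\begin{equation}\label{j2}
j^2=r^{2D}\eta^{2k}(1+r^2\eta)\,\xi=y^D(1+y)\,\xi\,\eta^{-m-1}.
\end{equation}
By the first form, $\xi$ decreases from $\infty$ to $0$ as $r$ runs from $0$ to $\infty$ at fixed $j$. Put $b=y/(1+y)$ and $B=n+b$. Differentiation gives $d\ln\eta/d\ln r=-2(D+b)\xi/(1+B\xi)$, and hence
\begin{equation}\label{der}
\frac{d\ln y}{d\ln r}=\frac{2(1-m\xi)}{1+B\xi},\qquad
\frac{d\ln\sigma}{d\ln r}=\frac{D\eta+(m+1)b\xi}{1+B\xi}>0,\qquad
\frac{d\tau}{dr}=\frac{f}{2y(1+B\xi)},
\end{equation}
where
\begin{align}
f&=\left[(d-1)y-m\eta-2k\right](1+B\xi)+4k(D+b)\xi\label{f1}\\
&=(d-1)y-(d-3)+H\xi+B(2\xi-m\xi^2),\label{f2}\\
H&=2(k-1)D+2K(d-1)y-2(m+2)b>0 .
\end{align}
The heat capacity at fixed $P$ and $J$ thus has the sign of $f$.

Call the portion $m\xi<1$ of an isobar its \emph{slow part}. For $m\leq0$ it is the whole isobar. On the slow part $y$ is a coordinate, and we claim that $f(y,j)$ obeys
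\begin{equation}\label{convex}
f_j>0,\qquad f_{yy}>0 .
\end{equation}
Let $\iota=j^2y^{-D}(1+y)^{-1}$, so that $\xi=\iota(1+\xi)^{m+1}$. The first inequality holds because $\xi$ increases with $\iota$, and the $\xi$-derivative of \eqref{f2} is $H+2B(1-m\xi)>0$.

For the second, suppose first that $m\geq0$. Lagrange inversion gives
\begin{equation}
\xi=\sum_{i\geq1}c_i\iota^i,\qquad 2\xi-m\xi^2=\sum_{i\geq1}\frac{2(m+2)}{mi+2}\,c_i\iota^i,\qquad c_i=\frac1i\binom{(m+1)i}{i-1}.
\end{equation}
The radius of convergence is $m^m/(m+1)^{m+1}$, with $0^0=1$, and this is the value of $\iota$ at the end of the slow part. For $m=-1$ the two series are replaced by $\iota$ and $2\iota+\iota^2$. Now $(1+y)H$ and $(1+y)B$ are polynomials in $y$ with nonnegative coefficients and degree at most $2\leq D$. So $f$ is a linear function plus a positive combination of terms $y^{-p}(1+y)^{-p'}$ with $p\geq0$ and $p'>0$. Each such term has a positive second derivative.

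For $m=-2$ the last term of \eqref{f2} is $2B\iota$, which is of the same type, and $H$ is linear in $y$ with nonnegative coefficients. It remains to see that $\xi$ and $y\xi$ are convex. For $p=0,1$ we have
\begin{equation}
y^p\xi=\sqrt{(y^p\sqrt\iota)^2+(y^p/2)^2}-y^p/2 .
\end{equation}
Here $D\geq3$, so $y^p\sqrt\iota$ is convex, and the Euclidean norm of two positive convex functions is convex. This proves \eqref{convex}.

As $y\to\infty$ we have $f\to\infty$. At the other end of the slow part, $f\to\infty$ if $m\leq0$. If $m\geq1$, then $f_y\to-\infty$ there, because $\xi_y\to-\infty$ and $H>0$. Thus $f$ has a unique interior minimum, whose value increases strictly and continuously with $j$. This value is negative for small $j$, since $f\to(d-1)y-(d-3)$ at fixed $y$. It is positive for large $j$, since $f\leq0$ forces $y<1$ and $\xi<d$, which bounds $j$ by \eqref{j2}. Therefore \emph{the minimum vanishes at exactly one value $j=j_c$}. This defines the critical point.

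\paragraph{The cases $m\leq0$.}
As $r\to0$, $\tau$ tends to $0$ for $m=0$ and to $-\infty$ for $m<0$. Wherever $\tau\leq0$, the square bracket in \eqref{f1} is positive, so all zeros of $f$ have $\tau>0$.

For $j\geq j_c$ the temperature is strictly increasing along the isobar, and there is no Maxwell pair. For $j<j_c$ it has one maximum followed by one minimum, and each temperature between these two values is taken by three states. The middle one is a local maximum of $h-\tau\sigma$ at that fixed $\tau$, so it has the largest $g$. For the outer two, labelled $s$ and $l$, the difference $g_l-g_s$ is positive at the lower end of the temperature interval and negative at the upper end. Its derivative is $\sigma_s-\sigma_l<0$. Hence:

\smallskip\noindent
(A) \emph{For $m\leq0$ there is exactly one Maxwell pair for each $0<j<j_c$, and none for $j\geq j_c$. Its two states have $f>0$ and the lowest free energy. The ratio $y_l/y_s$ takes every value in $(1,\infty)$.}
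\smallskip

To see the last statement, note that the pair is analytic in $j$ by the implicit function theorem. As $j\to0$ the zeros of $f$ tend to $0$ and $(d-3)/(d-1)$. They lie between $y_s$ and $y_l$, so $y_l/y_s\to\infty$. As $j\to j_c$ both extreme values of $\tau$ tend to $\tau_c$. Since the critical isobar is strictly increasing, $y_l/y_s\to1$.

\paragraph{The cases $m\geq1$.}
These include one spin in $d\geq6$. We show that at most four states share given values of $\tau$ and $j$. On an isotherm, \eqref{tj} gives
\begin{equation}
\zeta\equiv\frac1\eta=\gamma(r-r_1)(r_2-r),\qquad \gamma=\frac{d-1}{2k},\qquad r_1r_2=\frac{m}{d-1}<1,
\end{equation}
with $0<r_1<r_2$ if any state exists. The states are the points with $0<\zeta<1$, and
\begin{equation}
j^2=r^{2D}\zeta^{-2K}(\zeta+r^2)(1-\zeta).
\end{equation}
The quadratic $\zeta+r^2$ has roots $\tilde r_1\in(0,r_1)$ and $\tilde r_2>r_2$. Where $d\zeta/dr\leq0$, the derivative $dj/dr$ is positive by \eqref{j2}. All its zeros therefore lie in the interval $I$ on which $0<\zeta<1$ and $d\zeta/dr>0$.

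The function $\Phi=r(1-\zeta)\,d\ln j^2/dr$ is a quadratic polynomial plus four simple poles. Three derivatives remove the polynomial and leave
\begin{equation}
\frac{\Phi'''}{6}=\sum_{i=1,2}\left[\frac{2Kr_i}{(r-r_i)^4}-\frac{\tilde r_i(1+\tilde r_i^2)}{(r-\tilde r_i)^4}\right].
\end{equation}
Since $\tilde r_1<r_1<1$, the $i=1$ bracket exceeds $2kr_1/(r-r_1)^4$. Since $(\tilde r_2-r)/(r_2-r)>\tilde r_2/r_2$, the $i=2$ bracket exceeds $r_2(n-r_2^2)/(r_2-r)^4$. With $\kappa=(r_2-r)/(r-r_1)$, we obtain
\begin{equation}\label{third}
\frac{(r_2-r)^4}{6r_2}\,\Phi'''>n-r_2^2+\frac{m\,\kappa^4}{\gamma r_2^2}.
\end{equation}
This is positive if $r_2^2\leq n$. Suppose that $r_2^2>n$. On $I$ we have $\kappa>1$, and so
\begin{equation}
\kappa+3>\frac{(\kappa+1)^2}{\kappa}=\frac{\gamma(r_2-r_1)^2}{\zeta}>\gamma r_2^2-\frac mk>r_2^2+\frac{m(2k-1)+2n}{2k}>r_2^2+3 .
\end{equation}
Thus $\kappa>r_2^2>3$. As $m/\gamma\geq2/5$, the last term in \eqref{third} exceeds $r_2^2$. In both cases $\Phi'''>0$ on $I$, so $dj/dr$ has at most three zeros, counted with multiplicity.

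If $\max\zeta<1$, the isotherm is connected, and Rolle's theorem allows at most four states with given $j$. If $\max\zeta\geq1$, it consists of $I$ and a second interval on which $j$ is increasing. In that case $j$ goes from $\infty$ to $0$ on $I$. The number of solutions in $I$, with multiplicity, is then odd and hence at most three. The total is again at most four.

Now take a Maxwell pair of temperature $\tau_0$ with $f>0$ at both states. These are local minima of $h-\tau_0\sigma$ along the isobar. That function increases near $r=0$, where $\tau\to\infty$, so each of the two minima is preceded by a higher local maximum. This accounts for all four states. Together with (A) we have shown:

\smallskip\noindent
(B) \emph{For all $d$ and $k$, if $f>0$ at both states of a Maxwell pair, then every other state with the same $T$, $P$ and $J$ has strictly larger $G$. In particular, there is no triple point.}

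\paragraph{The coexistence equations.}
We write a Maxwell pair as
\begin{equation}\label{ratios}
r_{l,s}=\rho\,e^{\pm\chi},\qquad y_{l,s}=\lambda\,e^{\pm\theta},\qquad\chi>0,
\end{equation}
and set $\psi=k\theta+m\chi$, $\delta=2\chi-\theta$ and $q=\rho^2/\lambda$. Along an isobar $\eta$ decreases and $\sigma$ increases, so $\delta>0$ and $\psi+\chi>0$. By \eqref{tj} and \eqref{g}, equality of $\tau$, $g$ and $j$ means, respectively,
\begin{align}
m\sinh\chi&=(d-1)\rho^2\sinh\chi+2kq\sinh(\chi-\theta),\label{eT}\\
n\sinh\psi+2k\lambda\sinh(\psi+\theta)&=n\rho^2\sinh(\psi+2\chi)+2kq\sinh(\psi+\delta),\label{eG}\\
\sinh(2\psi+\theta)+\lambda\sinh(2\psi+2\theta)&=\rho^2\sinh(2\psi+2\chi+\theta)+q\sinh(2\psi+2\chi).\label{eJ}
\end{align}
These take the place of the two volume equations of Ref.~\cite{LLML}.

\section{Exact solutions to the coexistence equations}

\paragraph{Arbitrary $d$ and $k$.}
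Multiply \eqref{eG} by $2\cosh(\psi+\theta)$, and subtract $2k$ times \eqref{eJ} and $2\cosh(\chi-\theta)$ times \eqref{eT}. The terms in $\lambda$ and in $q$ both cancel. Using $2\psi+\theta=D\theta+m\delta$, we are left with $E_0=\rho^2E_1$, where
\begin{equation}
E_i=\sinh\big((D+i)\theta+(m+i)\delta\big)-(D+i)\sinh\theta-(m+i)\sinh\delta .
\end{equation}

We may divide by $E_1$. Indeed, suppose that $E_1=E_0=0$. The identity
\begin{equation}
E_1-E_0=4\sinh\chi\,\sinh(\psi+\chi)\,\sinh(\psi+\theta)
\end{equation}
then gives $\psi=-\theta$, that is, $(d-1)\theta=-m\delta$. For $m\neq0$ this implies $0<|\theta|<\delta$, and so $E_0=m\delta\,(\theta^{-1}\sinh\theta-\delta^{-1}\sinh\delta)\neq0$. For $m=0$ it implies $y_s=y_l$, and equality of $j$ forces $r_s=r_l$. Both are contradictions.

Introduce
\begin{equation}
X=\left[(d-1)E_0-mE_1\right]\sinh\chi,\qquad Y=2k\sinh(\theta-\chi).
\end{equation}
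Equation \eqref{eT} now reads $X=qE_1Y$. For $\theta\neq\chi$ we therefore have
\begin{equation}\label{gensol}
\rho^2=\frac{E_0}{E_1},\qquad \lambda=\frac{E_0Y}{X},
\end{equation}
and \eqref{eG} becomes
\begin{equation}\label{curve}
nXY\left[E_1\sinh\psi-E_0\sinh(\psi+2\chi)\right]=2k\left[X^2\sinh(\psi+\delta)-E_0E_1Y^2\sinh(\psi+\theta)\right].
\end{equation}
All steps can be reversed. With (A) and (B), this gives our general result.

\smallskip\noindent
(C) \emph{For all $d$ and $k$, the Maxwell pairs with $\theta\neq\chi$ correspond one to one to the solutions of \eqref{curve}, with $\chi>0$, for which \eqref{ratios} and \eqref{gensol} define two states. The coexisting phases of positive heat capacity are exactly those pairs with $f>0$ at both states. For $m\leq0$ this condition holds automatically.}
\smallskip

The excluded case $\theta=\chi$ contributes at most finitely many pairs. By \eqref{eT} it needs $\rho^2=m/(d-1)$, so $m\geq1$. Then $X=0$ is a nontrivial polynomial equation for $e^\theta$, and \eqref{eG} is a quadratic for $\lambda$.

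For $k=1$ and fixed $\chi$, the quantities $E_0$, $E_1$ and $X$ contain only $e^{\pm\theta}$ and $e^{\pm3\theta}$. So for a given ratio of horizon radii, \eqref{curve} has degree ten in $y_l/y_s=e^{2\theta}$, whatever the dimension. The same count for $m=-2$ gives degree at most ten in $r_l/r_s$ at fixed $\theta$.

For $m=0$ and $m=-1$, that is, for $k=\lfloor d/2\rfloor-1$, the degree drops and the physical root can be identified once and for all. We take $\theta$ as the parameter and write $s_p=\sinh p\theta$.

\paragraph{Odd dimensions, $d=2k+3$.}
Here $m=0$, and \eqref{tj} gives $r=\tau y/L$ with $L=k+Ky$. Both $g$ and $j^2$ become linear in $\tau^2$:
\begin{equation}\label{lin}
2g=ny^k+2ky^K-\tau^2\,\frac{2ky^K+ny^{K+1}}{L^2},\qquad
j^2=y^n(1+y)\Big(1-\frac{\tau^2y}{L^2}\Big).
\end{equation}
The jump of $y^p$ between the two states is $2\lambda^ps_p$. The jump of $y^p/L^2$ is $2\lambda^pW_p/(L_sL_l)^2$, where
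\begin{equation}
W_p=k^2s_p+2kKs_{p-1}\lambda+K^2s_{p-2}\lambda^2 .
\end{equation}
Equality of $g$ and of $j$ therefore gives
\begin{equation}\label{tauodd}
\frac{\lambda\tau^2}{(k^2+2kK\lambda\cosh\theta+K^2\lambda^2)^2}
=\frac{ns_k+2ks_K\lambda}{2kW_K+n\lambda W_{K+1}}
=\frac{s_n+s_{n+1}\lambda}{W_{n+1}+\lambda W_{n+2}} .
\end{equation}
Thus $\lambda$ is a root of the quartic
\begin{equation}\label{quartic}
F=(ns_k+2ks_K\lambda)(W_{n+1}+\lambda W_{n+2})-(s_n+s_{n+1}\lambda)(2kW_K+n\lambda W_{K+1}).
\end{equation}
Write $F=\sum F_i\lambda^i$. With the addition formulas, in particular $s_ps_{p'+2}-s_{p+2}s_{p'}=s_2s_{p-p'}$, one finds
\begin{equation}
\begin{aligned}
F_0&=k^2s_K(s_n-ns_1),&\qquad F_1&=2kKs_ks_n-nk^2s_2s_K,\\
F_3&=2kKs_K(Ks_2-s_{2K}),&\qquad F_4&=-K^2s_K(s_n-ns_1).
\end{aligned}
\end{equation}
Since $s_p/p$ increases with $p$, we have $F_0>0$, $F_3<0$ and $F_4<0$. For the same reason $F_1>0$ when $k\geq2$, while $F_1=4s_1^4$ when $k=1$. Whatever the sign of $F_2$, the coefficients change sign exactly once. By Descartes' rule, $F$ has exactly one positive root, and it is simple. By (A), a Maxwell pair exists for every $\theta>0$, so it must be given by this root.

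\smallskip\noindent
(D) \emph{For $d=2k+3$, the coexistence curve is parametrized one to one and analytically by $0<\theta<\infty$. Here $\lambda$ is the only positive root of \eqref{quartic}, $\tau$ is given by \eqref{tauodd}, and $j$ by \eqref{lin} with $y=\lambda e^{\pm\theta}$. All thermodynamic quantities are therefore expressed by radicals in $e^\theta$.}

\paragraph{Five dimensions.}
For $k=1$ and $c=\cosh\theta$, the quartic is
\begin{equation}
F=-4s_1^4\left[8c\lambda^2(\lambda+c)^2+2c\lambda^2-\lambda-2c\right].
\end{equation}
In terms of $x=y_s+y_l=2c\lambda$ and $w=y_sy_l=\lambda^2$, the equation $F=0$ is only quadratic in $w$:
\begin{equation}
x(x+2w)^2+(x-1)w-x=0 .
\end{equation}
It has a positive root exactly when $x<1$. This root satisfies $4w<x^2$ exactly when $x>x_c$, where $x_c=0.745531\ldots$ is the only positive root of
\begin{equation}\label{xc}
x^4+4x^3+5x^2-x-4=0 .
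\end{equation}
The whole coexistence curve of the singly spinning Kerr-AdS$_5$ black hole is thus, for $x_c<x<1$,
\begin{gather}
w=\frac{1-x-4x^2+\sqrt{8x^3+9x^2-2x+1}}{8x},\qquad y_{l,s}=\frac{x\pm\sqrt{x^2-4w}}{2},\label{five1}\\
\tau^2=\frac{(3+2x)(1+2x+4w)^2}{3(x+2w)^2+2x+5w},\qquad j^2=y_s^3(1+y_s)\Big[1-\frac{\tau^2y_s}{(1+2y_s)^2}\Big],\\
P=\frac{3}{4\pi}\Big(\frac{\pi j}{4J}\Big)^{2/3},\qquad T=\frac{\tau}{2\pi}\Big(\frac{\pi j}{4J}\Big)^{1/3}.\label{five3}
\end{gather}

\paragraph{Even dimensions, $d=2k+2$.}
Here $m=-1$ and all spins are equal. Equations \eqref{sh} and \eqref{tj} give
\begin{equation}
\sigma=y^k,\qquad h^2=k^2\Big(1+\frac1y\Big)\left[j^2+(1+y)y^{2k}\right].
\end{equation}
For a Maxwell pair, the line $g+\tau\sigma$ is tangent to $h(\sigma)$ at both states. So $h^2-(g+\tau\sigma)^2$ has two double zeros, as in Ref.~\cite{LLT}. For $k>1$ these zeros no longer exhaust the polynomial, but a parity decomposition determines its coefficients. Put $y=\lambda e^z$ and divide by $k^2\lambda^{2k-1}e^{kz}$. The result is
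\begin{equation}\label{exp}
\lambda^2e^{Kz}+\mu e^{-Kz}+e^{(k-1)z}-U_+e^{kz}-U_-e^{-kz}-Z,
\end{equation}
where
\begin{equation}
\mu=\frac{j^2}{\lambda^{2k}},\qquad U_+=\lambda\Big(\frac{\tau^2}{k^2}-2\Big),\qquad U_-=\frac{g^2}{k^2\lambda^{2k-1}}-\lambda\mu,\qquad Z=\frac{2g\tau}{k^2\lambda^{k-1}} .
\end{equation}
These definitions imply $Z^2=4(U_++2\lambda)(U_-+\lambda\mu)$.

The double zeros of \eqref{exp} are at $z=\pm\theta$, so its odd and even parts each have a double zero at $\theta$. The odd part gives
\begin{equation}
\lambda^2-\mu=\alpha\equiv\frac{s_{2k-1}-(2k-1)s_1}{s_n-ns_1}\geq0,\qquad U_+-U_-=\frac{\alpha s_K+s_{k-1}}{s_k}.
\end{equation}
The derivative of the even part gives $ks_k(U_++U_-)=K(2\lambda^2-\alpha)s_K+(k-1)s_{k-1}$, and its value then fixes $Z$. After multiplication by $2ks_k$, the three quantities $Z$, $U_++2\lambda$ and $U_-+\lambda\mu$ become
\begin{align}
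\mathcal Z&=s_{2k-1}+(2k-1)s_1-(2\lambda^2-\alpha)(s_n+ns_1),\\
\mathcal T&=(2K\lambda^2-\alpha)s_K+4ks_k\lambda+(2k-1)s_{k-1},\\
\mathcal G&=2ks_k\lambda(\lambda^2-\alpha)+(2K\lambda^2-n\alpha)s_K-s_{k-1}.
\end{align}
The small state lies below a zero of $f$, so $r_s^2<y_s<1$. Hence $g>0$ by \eqref{g}, and $\mathcal Z>0$. We arrive at a quintic on an explicit interval,
\begin{equation}\label{quintic}
\mathcal Z^2=4\,\mathcal T\mathcal G,\qquad \lambda>\sqrt\alpha,\qquad \mathcal Z>0 .
\end{equation}
On this interval $\mathcal Z$ decreases, $\mathcal T$ is positive and increases, and $\mathcal G$ increases. Therefore $\mathcal Z^2/\mathcal T-4\mathcal G$ has a negative derivative. There is at most one root, which is simple, and (A) guarantees that there is one.

\smallskip\noindent
(E) \emph{For $d=2k+2$, the coexistence curve is parametrized one to one and analytically by $0<\theta<\infty$. Here $\lambda$ is the only solution of \eqref{quintic}, and}
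\begin{equation}
j^2=\lambda^{2k}(\lambda^2-\alpha),\qquad \tau^2=\frac{k\,\mathcal T}{2s_k\lambda},\qquad S_{l,s}=\frac{2\pi J\,e^{\pm k\theta}}{\sqrt{\lambda^2-\alpha}} .
\end{equation}

For $k=1$ we have $\alpha=0$, and \eqref{quintic} becomes $(1-x^2-2w)^2=8w(w+2x)(1+x)$, with $x$ and $w$ defined as above. This is the uncharged case of Eq.~(2.61) of Ref.~\cite{LLT}.

\section{Thermodynamic behavior near the critical point}

We return to arbitrary $d$ and $k$, and regard $\tau$ as a function of $\sigma$ and $j$. By \eqref{der} and \eqref{convex}, the critical state satisfies
\begin{equation}
\tau_\sigma=\tau_{\sigma\sigma}=0,\qquad \tau_{\sigma\sigma\sigma}>0,\qquad \tau_{\sigma j}>0 .
\end{equation}
For $\sigma_{l,s}=\bar\sigma\pm\varepsilon$, equality of $\tau$ and $g$ is equivalent to
\begin{equation}
\int_{-1}^1\tau_\sigma(\bar\sigma+\varepsilon t,j)\,dt=0,\qquad \frac1\varepsilon\int_{-1}^1t\,\tau_\sigma(\bar\sigma+\varepsilon t,j)\,dt=0 .
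\end{equation}
The left sides are analytic in $(\bar\sigma,j,\varepsilon^2)$, and reduce to $2\tau_\sigma$ and $\frac23\tau_{\sigma\sigma}$ at $\varepsilon=0$. At the critical state, their Jacobian with respect to $(j,\bar\sigma)$ is $\frac43\tau_{\sigma j}\tau_{\sigma\sigma\sigma}\neq0$. Hence $j$ and $\bar\sigma$ are analytic in $\varepsilon^2$, and
\begin{equation}
j=j_c-\frac{\tau_{\sigma\sigma\sigma}}{6\tau_{\sigma j}}\,\varepsilon^2+O(\varepsilon^4).
\end{equation}
At both states $\tau_\sigma=\frac13\tau_{\sigma\sigma\sigma}\varepsilon^2+O(\varepsilon^3)$, which is positive for small $\varepsilon$, so (B) applies.

Thus \emph{for every $d$ and $k$, a line of first-order transitions ends at the critical point}, and \eqref{curve} always has a physical arc. Near its end, $P$ and $T$ are analytic in $(\Delta S/J)^2$, the rotating analogue of $\omega$. The entropy jump vanishes as $(P_c-P)^{1/2}$, with the vdW exponent.

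For $d=2k+3$ the critical point itself is given by radicals. By \eqref{j2} and \eqref{f2}, the condition $f=0$ reads
\begin{equation}
j^2=\frac{y^n(1+y)^2(k-Ky)}{2kK+k(4k+5)y+nKy^2},
\end{equation}
and $j_c^2$ is the maximum of the right side. It is attained at the only positive root of
\begin{equation}
nK^3y^4+4kK^2(k+2)y^3+kK(8k+7)y^2-kn(2k^2+k-2)y-nk^2K=0 .
\end{equation}
For $k=1$ this is \eqref{xc} with $x=2y$. Substituting $x_c$ into \eqref{five1}--\eqref{five3} gives $j_c\simeq0.055076$ and $\tau_c\simeq2.7973$, so that
\begin{equation}
P_c\simeq0.029418\,J^{-2/3},\qquad T_c\simeq0.15628\,J^{-1/3}.
\end{equation}
These agree with the values found numerically in Eq.~(54) of Ref.~\cite{WCL}.

\section{Discussion and conclusion}

We have carried the parametric method over to rotating black holes in all dimensions. For any number of equal spins, the coexisting states are given by \eqref{gensol} on the plane curve \eqref{curve}, and the sign of $f$ decides which of them are phases. For $k=\lfloor d/2\rfloor-1$ the whole curve follows from one specified root of the quartic \eqref{quartic} or of the quintic \eqref{quintic}.

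Our parametric solutions have no demarcation point. Ref.~\cite{LLML} reported one for the charged black hole at $\omega_d=12(2\sqrt3-3)$, with a jump in the derivative of the volumes, and left its meaning open. The substitution \eqref{ratios} settles this. For specific volumes $v_{l,s}=2Q\rho e^{\pm\chi}$, Eqs.~(2.11) and (2.15) of that paper become
\begin{equation}
\rho^2=2\cosh2\chi+4,\qquad \sqrt\omega=4(\cosh2\chi+2)\sinh2\chi .
\end{equation}
The last expression has a positive derivative for all real $\chi$. Both volumes are therefore analytic in $\sqrt\omega$, and there is no jump, as is also implicit in Ref.~\cite{SS}. With $C=\cosh2\chi$ one has $\omega=16(C+2)^2(C^2-1)$, and $\omega_d$ is the stationary value of this polynomial at $C=-(1+\sqrt3)/2$. It marks the collision of two unphysical solutions, for which $v_l/v_s<0$. Only the way of writing the physical root in real radicals changes there.

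Several questions remain. For $m=-2$ and $m\geq1$ our solution is implicit, in that \eqref{curve} has not been solved by radicals. For $m\geq1$ we have not proved that its physical part is connected, nor located the low-pressure end associated with reentrance \cite{AKM}. Free energies have been compared among Kerr-AdS black holes only, as is usual for these phase diagrams, so superradiant and ultraspinning instabilities are not addressed. Finally, unequal nonzero spins need a different argument, since they do allow a triple point \cite{AKMS}.

\end{document}
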